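# Bose-Einstein condensates in a one-dimensional double square well: Counting the symmetry breaking states of the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the normalized stationary states of the cubic nonlinear Schrödinger equation that break the reflection symmetry of a fixed double square well. For strong nonlinearity $\eta$, their number is asymptotic to $C_-(|\eta|/\ln|\eta|)^{3/2}$ in the attractive case and to $C_+\,\eta^{3/2}/(\ln\eta)^3$ in the repulsive case. The constants are explicit and independent of the barrier height. Almost all of these states are soliton trains, which we classify by the numbers of solitons in the two wells and the barrier. Each admissible triple of numbers is realized by exactly four or exactly eight states.

## I. INTRODUCTION

In mean field theory a Bose-Einstein condensate obeys the Gross-Pitaevskii equation, a cubic nonlinear Schrödinger equation (NLSE). In an empty box its stationary states are even or odd elliptic functions [1]. A central barrier adds states with no parity at all. D'Agosta and Presilla found such states numerically in a smooth double well [2]. Mahmud, Kutz and Reinhardt expressed them through elliptic functions for the double square well [3]. They reduced the problem to five transcendental equations and solved these for a representative set of states, with starting values obtained by shooting. This leaves open how many symmetry breaking states exist and which soliton trains occur.

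Later work has concentrated on the lowest branches. Ziń *et al.* [4] and Infeld *et al.* [5] located the first symmetry breaking bifurcation in the square well. Kirr, Kevrekidis and Pelinovsky [6] and Kirr and Natarajan [7] analyzed ground state bifurcations for general potentials. Chains of solitons were used as approximate excited states in Ref. [8].

Large numbers of solutions are also known in related problems. Felmer, Martínez and Tanaka estimated the growth of the number of positive solutions for smooth potentials in the semiclassical limit [9]. Time maps, which we also use, give high multiplicity for equations with piecewise constant weights [10]. We know of no earlier asymptotic formula, with matching upper and lower bounds, for the number of states of a double well at prescribed nonlinearity.

Here we prove such a formula in the setting of Ref. [3], for both signs of the nonlinearity and every barrier height and width. All node numbers and all chemical potentials are included in the count.

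Section II states the results and finds the exact number of states with given soliton numbers. Section III bounds the remaining states and carries out the count. Section IV concludes.

## II. DOUBLE SQUARE WELL

We consider

$$-f''+Vf+\eta f^3=\mu f,\qquad f(\pm a)=0,\qquad \int_{-a}^a f^2\,dx=1, \tag{1}$$

where $V=V_0>0$ for $|x|<b$ and $V=0$ for $b<|x|<a$. The hard walls exclude a current, so there is no loss in taking $f$ real with $f'(-a)>0$. A *state* is such a solution. It is determined by the point $(\mu,f'(-a))$ of the plane. It *breaks symmetry* if it is neither even nor odd, and mirror images are counted separately.

Put $g=|\eta|$, $\sigma=\operatorname{sign}\eta$, $u=\sqrt g\,f$ and $\rho=u^2$, so that $\int\rho=g$. The regions $j=1,2,3$ are the left well, the barrier and the right well. Their lengths are $L_1=L_3=\omega=a-b$ and $L_2=2b$. Let $\lambda_1=\lambda_3=\mu$ and $\lambda_2=\mu-V_0$. In region $j$ the quantity

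$$H_j=u'^2+\lambda_j\rho-\sigma\rho^2/2$$

is constant. Continuity of $u$ and $u'$ gives

$$H_1-H_2=V_0\,\rho(-b),\qquad H_3-H_2=V_0\,\rho(b). \tag{2}$$

Here $H_1=u'(-a)^2$ and $H_3=u'(a)^2$ are positive. By uniqueness for the initial value problem, a state breaks symmetry exactly when $H_1\ne H_3$.

Throughout, $g$ is large, and constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a,b,V_0$. We write

$$\Lambda=\ln g,\qquad \theta=\frac{\ln\Lambda}{\Lambda}.$$

### A. Soliton numbers and counting laws

Let $n_j$ be the number of solitons in the open region $j$. This means strict local maxima of $\rho$ for attractive nonlinearity, and zeros of $u$ for repulsive nonlinearity. We call $n=(n_1,n_2,n_3)$ the *label* of the state and set $|n|=n_1+n_2+n_3$. Define

| | $\beta$ | $A$ | $k_*$ |
|---|---|---|---|
| attractive, $\sigma=-1$ | $1$ | $\sqrt{g/\Lambda}$ | $g/(4\lvert n\rvert)$ |
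| repulsive, $\sigma=+1$ | $1/2$ | $\sqrt g/\Lambda$ | $\sqrt{g/(4a)}$ |

and rescale the label by

$$t_j=\frac{\beta\Lambda\,n_j}{k_*L_j}. \tag{3}$$

The admissible values of $t$ are described by three sets,

$$Q=(0,1)^3,\qquad W=\{t\in Q:\ t_2<\min(t_1,t_3)\},\qquad W'=\{t\in W:\ t_1,t_3>\tfrac12\}.$$

Put $\chi_-=\mathbf 1_Q+\mathbf 1_W$ and $\chi_+=\mathbf 1_{W'}$. Given a constant $\kappa$, call a label *regular* if $t\in(0,2)^3$ and $t$ is at distance at least $\kappa\theta$ from the planes

$$t_j\in\{0,\tfrac12,1\},\qquad t_2=t_1,\qquad t_2=t_3. \tag{4}$$

**Theorem 1.** *There is a constant $\kappa$ such that, for all large $g$, every regular label is carried by exactly $4\chi_\sigma(t)$ states. These states have $\mu=\sigma\beta^{-1}k_*^2\,[1+O(1/\Lambda)]$.*

Let $\mathcal N(\eta)$ be the number of connected components of the set of symmetry breaking states, regarded as a subset of the plane.

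**Theorem 2.** *For large $|\eta|$ outside a set with no finite accumulation point, there are finitely many symmetry breaking states, so $\mathcal N(\eta)$ is their number. For all large $|\eta|$,*

$$\mathcal N(\eta)=C_-\Big(\frac{|\eta|}{\ln|\eta|}\Big)^{3/2}[1+O(\theta)]\qquad(\eta<0), \tag{5}$$

$$\mathcal N(\eta)=C_+\,\frac{\eta^{3/2}}{(\ln\eta)^3}\,[1+O(\theta)]\qquad(\eta>0), \tag{6}$$

*where*

$$C_-=\frac{b\,\omega^2}{2}\int_Q\frac{\chi_-(t)\,d^3t}{(\omega t_1+2bt_2+\omega t_3)^{3/2}},\qquad C_+=\frac{4b\,\omega^2}{3a^{3/2}}.$$

### B. Three classes of states

Set $P_j=H_j$ in the attractive case and $P_j=\lambda_j^2/2-H_j$ in the repulsive case. For $\sigma\lambda_j>0$, the single soliton orbit has $P_j=0$.

**Lemma 1.** *There is a constant $C_0$ such that every state belongs to one of the following classes.*

**(A)** *$\mu\ge C_0g$ and $|n_i/L_i-n_j/L_j|\lesssim1$ for all $i,j$. If the state breaks symmetry, then $|n|\lesssim g$.*

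**(B)** *$|n|\lesssim\sqrt g$, and either $\min n_j\le1$ or $|n_i/L_i-n_j/L_j|\lesssim1+|n|/\Lambda^2$ for all $i,j$.*

**(C)** *$\sigma\mu\gtrsim g$, the density in each region is part of a nonconstant periodic solution, and $|P_j|\lesssim|\mu|\Lambda^2$.*

We begin the proof with three elementary facts.

First, let $D_j=(\lambda_j^2-2\sigma H_j)^{1/2}$. On a periodic orbit with $H_j>0$, the substitution $\rho=\sigma(\lambda_j-D_j)\sin^2\phi$ gives the period of $\rho$:

$$T_j=2\sqrt2\int_0^{\pi/2}\frac{d\phi}{\sqrt{(\lambda_j+D_j)\cos^2\phi+2D_j\sin^2\phi}}. \tag{7}$$

Moreover $n_j=L_j/T_j+O(1)$. Suppose that the three values $D_j$ agree up to factors $1+O(\delta)$, and likewise the three values $\lambda_j+D_j$. Then so do the periods, and

$$|n_i/L_i-n_j/L_j|\lesssim1+\delta|n|. \tag{8}$$

A constant or nonperiodic orbit has $n_j\le1$.

Second, for $\sigma=+1$ the maximum principle gives $\rho\le\mu$, and hence $g\le2a\mu$.

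Third, for either sign and $\mu\ge0$, the function $|u|$ is concave between zeros in each well. The mean square of a nonnegative concave function is at least a third of its squared maximum. The complete arches of $|u|$ in a well are congruent and, if there are any, they fill at least half of it. Therefore

$$\rho\le6g/\omega\quad\text{in the wells, if }\mu\ge0. \tag{9}$$

#### 1. Large chemical potential

Let $\mu\ge C_0g$ with $C_0$ large. By Eq. (9), $\rho\le\mu/2$ in the wells. Each well therefore contains a complete arch, and evaluation at its top gives $H_1,H_3\lesssim\mu g$. In the barrier,

$$u'^2+(\mu/2-V_0)\rho\le H_2\le H_1 .$$

Thus $\rho\lesssim g$ everywhere and $0<H_j\lesssim\mu g$, with constants independent of $C_0$. For large $C_0$ all three orbits are periodic, with $D_j\asymp\mu$ and $D_i-D_j=O(1)$. Equation (7) gives $|n|\lesssim\sqrt\mu$, and Eq. (8) holds with $\delta=1/\mu$.

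If the state breaks symmetry, put $v(x)=u(-x)$. The functions $u\pm v$ are nonzero, and are respectively even and odd. They are Dirichlet eigenfunctions, with eigenvalue $\mu$, for the even potentials

$$V+\sigma(u^2\mp uv+v^2)=O(g).$$

The min-max principle in each parity sector gives

$$\mu=(p\pi/2a)^2+O(g)=(p'\pi/2a)^2+O(g),$$

with $p$ odd and $p'$ even. Then $p+p'\le|p^2-p'^2|\lesssim g$. Hence $\mu\lesssim g^2$ and $|n|\lesssim g$. This is class (A).

From now on $\mu<C_0g$.

#### 2. Attractive nonlinearity

In region $j$ we have $\rho\le D_j-\lambda_j$. Also $|\mu|\le D_1$, and $H_2\le H_1$ implies $D_2\le D_1+V_0$. Thus $\rho\lesssim D_1+1$ on $[-a,b]$. Equation (2) gives $|H_j-H_1|\lesssim D_1+1$, which extends the bound on $\rho$ to the right well. Using the normalization we obtain

$$D_1\gtrsim g,\qquad |H_j-H_1|\lesssim D_1,\qquad D_j=D_1+O(1).$$

Suppose $\mu\ge0$. Then $T_1\lesssim D_1^{-1/2}$, so the peak value $D_1-\mu$ is attained in the well. Equation (9) gives $D_1\asymp g$. Hence $D_j\asymp\lambda_j+D_j\asymp g$, all $H_j$ are positive, and $|n|\lesssim\sqrt g$. Equation (8) holds with $\delta=1/g$, and the state is in class (B).

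Suppose $\mu<0$. Equation (7) gives $n_1\lesssim\sqrt{D_1}$. The same substitution shows that the integral of $\rho$ over one period in the well is $\gtrsim\sqrt{D_1}$. So $(n_1-1)\sqrt{D_1}\lesssim g$, and therefore $n_1\lesssim\sqrt g$. Likewise $n_3\lesssim\sqrt g$. There are now two cases.

* If $H_1\ge D_1\Lambda^2$, then $H_j=H_1[1+O(\Lambda^{-2})]$. Since $\lambda_j+D_j=2H_j/(D_j-\lambda_j)$, Eq. (8) holds with $\delta=\Lambda^{-2}$. The state is in class (B).
* If $H_1<D_1\Lambda^2$, then $|\mu|\asymp D_1$ and $|H_j|\lesssim|\mu|\Lambda^2$. The state is in class (C), unless the barrier orbit is constant or nonperiodic. In that event it is in class (B).

#### 3. Repulsive nonlinearity

Here $\mu\asymp g$, and Sturm comparison gives $|n|\lesssim\sqrt g$. If some orbit is constant or nonperiodic, the state is in class (B). Otherwise $P_j=D_j^2/2>0$, and Eq. (2) gives $|P_i-P_j|\lesssim\mu$. If $P_1\ge\mu\Lambda^2$, then Eq. (8) holds with $\delta=\Lambda^{-2}$ and the state is in class (B). If $P_1<\mu\Lambda^2$, it is in class (C). This proves Lemma 1. ∎

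### C. Soliton trains

For a state of class (C) define

$$k_j=\sqrt{\beta|\lambda_j|},\qquad k=k_1=k_3,\qquad \varepsilon_j=\frac{P_j}{2k_j^4},\qquad \ell_j=\ln\frac1{|\varepsilon_j|}.$$

Let $w=\rho$ in the attractive case and $w=\lambda_j-\rho$ in the repulsive case. In the variables $y=w/(2k_j^2)$ and $\xi=k_jx$, the first integral becomes

$$\Big(\frac{dy}{d\xi}\Big)^2=4c_\varepsilon(y),\qquad
c_\varepsilon(y)=\begin{cases}y(y-y^2+\varepsilon),&\sigma=-1,\\ (1-y)(y^2-\varepsilon),&\sigma=+1,\end{cases} \tag{10}$$

with $\varepsilon=\varepsilon_j$. The solitons are the peaks of $y$.

The only possible negative $P_j$ is $P_2$, and only in the attractive case. Equation (2) gives the values of $w$ at the left step:

$$w=\frac{P_1-P_2}{V_0}\quad(\sigma=-1),\qquad
w=\frac{P_1-P_2}{V_0}\pm\frac{V_0}2\quad(\sigma=+1). \tag{11}$$

The upper sign refers to the well side and the lower sign to the barrier side. At the right step $P_3$ replaces $P_1$.

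For small $\varepsilon$, the roots $e_1>e_2>e_3$ of $c_\varepsilon$ satisfy $e_1=1+O(\varepsilon)$ and $e_2-e_3\asymp\max(|e_2|,|e_3|)\asymp|\varepsilon|^\beta$. The periodic solution is

$$y=e_3+(e_1-e_3)\,\mathrm{dn}^2\big(\sqrt{e_1-e_3}\,(\xi-\xi_0)\mid m\big),\qquad 1-m=\frac{e_2-e_3}{e_1-e_3}.$$

Its period $\tau$, and its integral $S$ over one period, are

$$\tau=\frac{2K(m)}{\sqrt{e_1-e_3}},\qquad S=e_3\tau+2\sqrt{e_1-e_3}\,E(m).$$

The convergent logarithmic expansions of $K$ and $E$ at $m=1$ [11] can be differentiated term by term. With $\ell=\ln(1/|\varepsilon|)$ they give

$$\tau=\beta\ell+O(1),\qquad |\partial_\ell\tau-\beta|+|S-2|+|\partial_\ell S|\lesssim\ell\,|\varepsilon|^\beta. \tag{12}$$

Incomplete periods are described by

$$I_\nu(y,\varepsilon)=\int_y^{e_1}\frac{z^\nu\,dz}{2\sqrt{c_\varepsilon(z)}},\qquad \nu=0,1.$$

For $2\max(|e_2|,|e_3|)\le y\le\frac12$ we have

$$|y\,\partial_yI_\nu|+|\partial_\ell I_\nu|\lesssim1. \tag{13}$$

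To see this, note that on $[y,\frac12]$ we have $c_\varepsilon(z)\asymp z^2$ and $|\partial_\ell c_\varepsilon(z)|\lesssim|\varepsilon|^\beta z$. The first estimate bounds $y\,\partial_yI_\nu$. The two together bound the contribution of this interval to $\partial_\ell I_\nu$ by a multiple of $|\varepsilon|^\beta/y$. The integral over $[\frac12,e_1]$ is analytic in $\varepsilon$, by the substitution $z=e_1-(e_1-\frac12)s^2$.

Counting periods in region $j$ gives

$$k_jL_j=n_j\tau_j+r_j,\qquad \int_{\text{region }j}w\,dx=2k_j(n_jS_j+r_j'), \tag{14}$$

with $|r_j|\le\tau_j$ and $|r_j'|\le S_j$.

The remainders are explicit when $n_j\ge1$ and $y$ is not at a turning point at the steps. Then $r_j=d+d'-\tau_j$, where $d$ and $d'$ are the $\xi$-distances from the two ends of the region to the nearest interior peak.

* At a step, this distance is $I_0(y,\varepsilon_j)$ if $y$ increases into the region, and $\tau_j-I_0(y,\varepsilon_j)$ otherwise.
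* At a wall, it is $\tau_j/2$ for $\sigma=-1$ and $\tau_j$ for $\sigma=+1$.

Replacing $I_0$ and $\tau_j$ by $I_1$ and $S_j$ gives $r_j'$.

**Lemma 2.** *A state of class (C) has $|n|\lesssim A$. If also $\min n_j\ge\sqrt A$, then*

$$k=k_*[1+O(1/\Lambda)],\qquad \ell_j=\frac{\Lambda}{t_j}[1+O(1/\Lambda)], \tag{15}$$

*and the following restrictions hold:*

1. *$t_j\le1+O(\theta)$ for all $j$.*
2. *If $P_2>0$, then $t_2\le\min(t_1,t_3)+O(1/\Lambda)$.*
3. *If $\sigma=+1$, then $t_1,t_3\ge\frac12-O(1/\Lambda)$.*

*Proof.* In class (C), $|\varepsilon_j|\lesssim\Lambda^2/g$, so

$$\ell_j\ge\Lambda-2\ln\Lambda-O(1). \tag{16}$$

Equations (12) and (14) then give $|n|\lesssim k/\Lambda$. They also turn the normalization into

$$g=4k\,(|n|+O(1))\,[1+O(1/\Lambda)]\quad(\sigma=-1),$$

$$g=2a\mu+O\big(k(|n|+1)\big)=4ak^2[1+O(1/\Lambda)]\quad(\sigma=+1).$$

In both cases $|n|\lesssim A$ follows. When $\min n_j\ge\sqrt A$, these relations give the estimate for $k$. The first equation of (14) reads $k_jL_j=(n_j+O(1))(\beta\ell_j+O(1))$, and with Eq. (3) it gives the estimate for $\ell_j$.

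Restriction 1 follows from Eq. (16). By Eq. (11) and $w\ge0$, we have $P_2\le P_1,P_3$. If $P_2>0$ this means $\ell_2\ge\max(\ell_1,\ell_3)-o(1)$, which is restriction 2. For $\sigma=+1$, the periodic barrier orbit has $w>0$ and $P_2>0$. Equation (11) then forces $P_1,P_3>V_0^2/2$. Thus $\ell_1,\ell_3\le2\Lambda+O(1)$, which is restriction 3. ∎

### D. States with given soliton numbers

We now prove Theorem 1. Fix $\kappa\ge10$, large compared with the constants in Lemma 2, and let $n$ be regular. Equation (3) gives $|n|\lesssim A$, $k_*/\Lambda\gtrsim A$ and $n_j\gtrsim\theta A$.

A state of class (A) or (B) with this label would have $|t_1-t_2|\lesssim A^{-1}+\Lambda^{-2}$, contradicting regularity. So every state with this label is in class (C). By Lemma 2, one of three alternatives must hold:

$$\sigma=-1,\ P_2<0,\ t\in Q;\qquad \sigma=-1,\ P_2>0,\ t\in W;\qquad \sigma=+1,\ P_2>0,\ t\in W'. \tag{17}$$

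Fix a sign of $P_2$ allowed by Eq. (17), and fix signs for $\rho'(-b)$ and $\rho'(b)$. We show that exactly one state has these signs.

As unknowns take

$$X=(X_0,X_1,X_2,X_3)=(\ln k,\ln\ell_1,\ln\ell_2,\ln\ell_3).$$

Let $X_*$ correspond to $k=k_*$ and $\ell_j=\Lambda/t_j$, and let $\mathcal B$ be the cube $\|X-X_*\|_\infty\le\theta$. By Eq. (15), every state with label $n$ has $X\in\mathcal B$.

#### 1. Values at the steps

The following estimates hold uniformly on $\mathcal B$. Since $\kappa\theta\le t_j\le1-\kappa\theta$,

$$\Lambda+(\kappa-2)\ln\Lambda\le\ell_j\le\Lambda^2,\qquad g\lesssim k^2\lesssim g\Lambda^2 .$$

Hence $|P_j|/k^2\asymp k^2e^{-\ell_j}\to0$.

If $P_2>0$, then $\ell_2/\ell_1\ge e^{-2\theta}(1+\kappa\theta)\ge1+\theta$, so $P_2/P_1\to0$.

If $\sigma=+1$, then $t_1\ge\frac12+\kappa\theta$ gives $\ell_1\le2\Lambda-\ln\Lambda$, so $P_1\to\infty$. The same statements hold for $P_3$.

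There is therefore no cancellation in Eq. (11). On both sides of the left step,

$$y\asymp\frac{\max(P_1,|P_2|)}{k^2},\qquad y\to0,\qquad \frac{y}{|\varepsilon_j|^\beta}\to\infty\quad(j=1,2).$$

Since $|P_j|=2k_j^4e^{-\ell_j}$, the derivatives of $\ln y$ with respect to $\ln k$ and the $\ell_i$ are $O(1)$. The right step is treated in the same way.

In particular $y$ lies strictly between its turning points, so $\rho'(\pm b)\ne0$, and Eq. (13) applies. For the chosen signs, $r_j$ and $r_j'$ are thus smooth functions on $\mathcal B$. They and their first derivatives in $X$ are $O(\Lambda^2)$.

#### 2. Existence and uniqueness

Define

$$F_j=\frac{n_j\tau_j+r_j}{k_jL_j}-1\quad(j=1,2,3),\qquad F_0=\frac Mg-1,$$

where

$$M=\sum_j2k_j(n_jS_j+r_j')\quad(\sigma=-1),\qquad M=\sum_j\big[\lambda_jL_j-2k_j(n_jS_j+r_j')\big]\quad(\sigma=+1).$$

Every state with the given label and signs is a zero of $F$.

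Conversely, take a zero of $F$ and integrate from $x=-a$ with $u=0$ and $u'=\sqrt{H_1}$. The equation $F_1=0$ says that $y$ passes $n_1$ peaks and reaches $-b$ with the value (11) and the chosen direction. By Eq. (2), it then enters the barrier on the periodic orbit with the prescribed $P_2$. In the same way, $F_2=0$ produces $n_2$ peaks and the prescribed $P_3$. Then $F_3=0$ produces $n_3$ peaks and $u(a)=0$. Finally, $F_0=0$ is the normalization. So zeros and states correspond one to one.

On $\mathcal B$ we have $\beta n_j\ell_j/(k_jL_j)=1+O(\theta)$. The remainders enter $F$ and its derivatives only through terms of size $\Lambda^2/k$ and $k\Lambda^2/g$, both of which are $o(1/\Lambda)$. Also $k|n|/g$ is $O(1)$ for $\sigma=-1$ and $O(1/\Lambda)$ for $\sigma=+1$. Equation (12) now gives, uniformly,

$$F(X_*)=O(1/\Lambda),\qquad DF=G+o(1),\qquad
G=\begin{pmatrix}1/\beta&0&0&0\\-1&1&0&0\\-1&0&1&0\\-1&0&0&1\end{pmatrix}.$$

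Consider the map

$$X\longmapsto X-G^{-1}F(X). \tag{18}$$

It has Lipschitz constant $o(1)$ on $\mathcal B$, and it moves the center by $O(1/\Lambda)=o(\theta)$. It is therefore a contraction of $\mathcal B$ into itself, and $F$ has exactly one zero there.

There are four choices of signs at the steps and $\chi_\sigma(t)$ allowed signs of $P_2$. The formula for $\mu$ follows from Eq. (15). This proves Theorem 1. ∎

These states have no soliton centered at a step, so nearby states carry the same label. They are consequently isolated among all states with the same $\eta$.

## III. NUMBER OF SYMMETRY BREAKING STATES

### A. A bound for arbitrary soliton numbers

For labels that are not regular the equations may be degenerate, and we need a different bound. We use the following published results.

**(i)** Let a semialgebraic function $\varphi(p,x)$ be integrable in $x$ for every $p$ in a semialgebraic set. Then $\int\varphi(p,x)\,dx$ is a polynomial in globally subanalytic functions of $p$ and logarithms of positive such functions [12,13].

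**(ii)** Functions of this kind are definable in the structure $\mathbb R_{\rm an,exp}$, which is o-minimal [14].

**(iii)** In an o-minimal structure, the members of a definable family of sets have a bounded number of connected components. A definable function on a set of dimension at most one has only finitely many infinite level sets [15].

The use of such finiteness theorems for periods of integrable systems goes back to Varchenko and Khovanskii [16].

**Lemma 3.** *The symmetry breaking states with any one label are covered by $O(1)$ connected sets of symmetry breaking states, uniformly in the label and in $\eta$. For large $|\eta|$ outside a set with no finite accumulation point, there are finitely many symmetry breaking states.*

*Proof.* Take as variables $\mu$ and the values of $u$ and $u'$ at $\pm a$ and $\pm b$. In region $j$ the point $(u,u')$ makes some number $\nu_j$ of complete revolutions, followed by an arc shorter than one revolution. We set $\nu_j=0$ on constant and nonperiodic orbits.

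The arc consists of at most three pieces of the curves

$$u'=\pm\sqrt{H_j-\lambda_ju^2+\sigma u^4/2}.$$

The end points of the pieces are the entry value, the exit value or turning points. The possible arrangements of pieces are distinguished by semialgebraic conditions. So is the absence of a multiple root on a piece, which ensures convergence of the integrals that follow. A constant orbit is a separate semialgebraic case.

The length of an arc or a revolution is $\int du/u'$, and its contribution to the norm is $\int u^2du/u'$. These are definable by (i) and (ii). The three length conditions and the normalization are linear in $\nu_1,\nu_2,\nu_3$, with these integrals as coefficients.

Now regard $\nu_j$ and $g$ as real parameters and add the condition $H_1\ne H_3$. Projection to the plane gives one definable family of sets. Its members with integer $\nu$ are exactly the sets of symmetry breaking states with those revolution numbers. By (iii), each has $O(1)$ components. Every $n_j$ is within $O(1)$ of $\nu_j$ or of $2\nu_j$, so a label leaves $O(1)$ choices of $\nu$. This proves the first claim.

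For the second, fix $\nu$ and drop the normalization. We show that the resulting definable set of points $(\mu,s)$, with $s=u'(-a)>0$, has no interior.

Otherwise, for some fixed $\mu$, the analytic function $s\mapsto u(a;s)$ would vanish on a whole component $U$ of its open domain.

* For $\sigma=-1$ we have $U=(0,\infty)$. All zeros of $u$ are simple, so their number would be constant on $U$. But it tends to infinity with $s$.
* For $\sigma=+1$, the bound $\rho\le\mu$ makes $U$ closed in $(0,\infty)$, so again $U=(0,\infty)$. But this bound fails for large $s$.

The set therefore has dimension at most one. By (iii), only finitely many values of $\int\rho$ are taken infinitely often on it. Lemmas 1 and 2 show that symmetry breaking states have $|n|\lesssim g$. So only finitely many $\nu$ occur when $g$ is large and ranges over a bounded interval, and the claim follows. ∎

### B. Summation over soliton numbers

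We first count the labels of symmetry breaking states that Theorem 1 does not cover.

Class (A) contributes $O(g)$ labels. Class (B) contributes

$$O(g)+O\big(\sqrt g\,(1+\sqrt g/\Lambda^2)^2\big)=O(g^{3/2}/\Lambda^4).$$

For either sign these numbers are $O(A^3/\Lambda)$. Class (C) with $\min n_j<\sqrt A$ contributes $O(A^{5/2})$ labels. By Lemma 2, all other nonregular labels have $t\in(0,2)^3$ within $\kappa\theta$ of one of the planes (4).

To count these, we use Davenport's lemma [17]. It says that a region inside a cube of side $O(A)$, defined by boundedly many polynomial inequalities of bounded degree, contains a number of lattice points equal to its volume plus $O(A^2)$. It applies here because $t$ is linear or quadratic in $n$.

In the attractive case, Eq. (3) reads $n_j|n|=gL_jt_j/(4\Lambda)$. The map $n\mapsto(n_j|n|)_j$ is one to one on the positive octant and has Jacobian $2|n|^3$. Therefore

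$$d^3n=\frac{b\,\omega^2}{8}\Big(\frac g\Lambda\Big)^{3/2}\frac{d^3t}{(\omega t_1+2bt_2+\omega t_3)^{3/2}}. \tag{19}$$

In the repulsive case, $n_j=t_jL_j\sqrt{g/a}/\Lambda$, so

$$d^3n=2b\,\omega^2\,\frac{(g/a)^{3/2}}{\Lambda^3}\,d^3t. \tag{20}$$

The singularity $|t|^{-3/2}$ is locally integrable on a plane. Hence, for both signs, the slabs around the planes (4) contain $O(\theta A^3)$ labels. By Lemma 3, all labels not covered by Theorem 1 together contribute $O(\theta A^3)$ to $\mathcal N$.

Each regular label carries $4\chi_\sigma(t)$ isolated states. They break symmetry whenever $n_1\ne n_3$, and only $O(A^2)$ regular labels have $n_1=n_3$. Applying Davenport's lemma once more,

$$\mathcal N(\eta)=4\int\chi_\sigma(t(n))\,d^3n+O(\theta A^3).$$

Equation (19) gives Eq. (5). Since

$$\operatorname{vol}W'=\int_{1/2}^1\!\int_{1/2}^1\min(t_1,t_3)\,dt_1\,dt_3=\frac16,$$

Eq. (20) gives Eq. (6). Together with Lemma 3, this proves Theorem 2. ∎

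### C. Discussion

The quantity $P_j$ can be read as the stress carried by the train in region $j$. By Eq. (11), a step supports a difference in stress of order $V_0k^2$ at most. The stress depends exponentially on the soliton spacing, so even a small step lets the spacings on its two sides differ by a finite factor.

The height $V_0$ enters those spacings only through $\ln V_0$, which is negligible beside $\ln g$. This explains why $C_\pm$ do not depend on $V_0$, although no symmetry breaking state exists at $V_0=0$.

The factor four arises because the soliton nearest to each step may sit on either side of it. In the attractive case a further choice is present when $t\in W$: the solitons in the barrier may be in phase ($P_2<0$) or alternate in sign ($P_2>0$).

The repulsive solutions written down in Ref. [3] have at most one node in the barrier. The bounds above show that such states form a vanishing fraction of the total. A typical symmetry breaking state has of order $A$ solitons in each of the three regions. For every admissible regular label, the iteration (18) converges from the explicit starting point $X_*$, so no preliminary shooting is needed.

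## IV. CONCLUSION

We have found the leading asymptotics, constant included, of the number of symmetry breaking stationary states in an arbitrary symmetric double square well at strong attractive or repulsive nonlinearity. All but a fraction $O(\ln\ln|\eta|/\ln|\eta|)$ of them are classified exactly by three soliton numbers and at most three signs.

The result is asymptotic. The error decays slowly, and we have not computed how large $|\eta|$ must be for a given trap. We have also not shown that the discrete exceptional set in Theorem 2 is empty; on that set, any continuous family of states is counted once. The dynamical stability of the trains is not addressed here.
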